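\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.} }

\begin{document}

\title[Strict limits of planar BV homeomorphisms]{A short proof of the classification of strict limits of planar BV homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell, Kauranen and Radici showed that a planar BV map $f$ with identity boundary values is a limit of homeomorphisms, strictly with respect to $|D_1f|+|D_2f|$, exactly when it satisfies their \emph{no-crossing BV} condition. We give an elementary proof of this theorem. The original argument rests on the minimal extension theorem of Pratelli and Radici. Here no estimate on an extension is needed, because a staircase change of variables concentrates the variation of any piecewise affine homeomorphism on a grid.
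\end{abstract}

\maketitle

\section{Introduction}

Variational problems in nonlinear elasticity are naturally posed among homeomorphisms, and their relaxation leads to the question of which maps are limits of homeomorphisms. In the plane, Iwaniec and Onninen \cite{IO} answered this question in $W^{1,p}$ for $p\ge2$. De Philippis and Pratelli \cite{PP} treated all $1\le p<\infty$ by means of their \emph{no-crossing} condition, which asks that the restriction of the map to a suitable system of curves be a uniform limit of injective maps.

Limits in $BV$ can open fractures as well as cavities, as was shown by Campbell, Hencl, Kauranen and Radici \cite{CHKR}. Campbell, Kauranen and Radici \cite{CKR} then classified these limits. In their \emph{no-crossing BV} (NCBV) condition one restricts the map to a grid, fills the jumps with segments, and asks that the result be a uniform limit of injective maps; see Definition~\ref{def:NCBV}. The purpose of this note is to give a short proof of their theorem.

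Let $I=[-1,1]$ and $Q=I^2$, let $Q^\circ$ be the interior of $Q$, and put
\[
E(f)=|D_1f|(Q^\circ)+|D_2f|(Q^\circ)\qquad\text{for }f\in BV(Q,\R^2).
\]
Boundary values of $BV$ maps are understood as traces.

\begin{thm}[{\cite[Theorem 1.1]{CKR}}]\label{main}
Let $f\in BV(Q,\R^2)$.
\begin{enumerate}
\item[(i)] If $f$ is the identity on $\partial Q$ and satisfies the NCBV condition, then there are piecewise affine homeomorphisms $f_k:Q\to Q$, equal to the identity on $\partial Q$, such that
\begin{equation}\label{strict}
f_k\to f\ \text{ in }L^1(Q,\R^2)\qquad\text{and}\qquad E(f_k)\to E(f).
\end{equation}
\item[(ii)] If \eqref{strict} holds for some $BV$ homeomorphisms $f_k:Q\to Q$ equal to the identity on $\partial Q$, then $f$ is the identity on $\partial Q$ and satisfies the NCBV condition.
\end{enumerate}
\end{thm}

The substantial part is (i). The proof in \cite{CKR} makes $f$ injective and piecewise linear on a grid, and fills each cell by the minimal extension theorem of Pratelli and Radici \cite{PR}. The cost of that extension is expressed by geodesic distances inside the image of the cell. To bound them, the authors add a second, much finer family of lines, the guidelines. The linearization uses a third grid, placed in the target and transversal to the image curves. The later, stronger result on area-strict limits \cite{CKR2} also depends on a minimal extension theorem. Our proof uses none of these tools, and it consists of two observations.

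The first is that \emph{the way in which the cells are filled does not matter}. Let $H$ be any piecewise affine homeomorphism of $Q$, and consider
\[
F(x,y)=H(\alpha(x),\beta(y)),
\]
where $\alpha$ and $\beta$ are increasing homeomorphisms close to staircase functions, whose steps have width $h$ and whose values are the coordinates of the grid. On most horizontal and vertical lines, $F$ traces nearly the image under $H$ of a grid line. Hence $E(F)$ is close to $h$ times the total length of the image of the grid. The bulk of each cell is squeezed into a tiny rectangle of the domain, where it costs almost nothing, as in the familiar opening of a cavity in $W^{1,1}$.

It remains to make $f$ injective on a grid with almost no increase of length. The second observation is that \emph{one round of straightening in small discs does this}. We cover the target by discs and, in one disc after another, replace arcs by chords. This creates no new intersections. It produces polygons whose number of sides is bounded independently of the accuracy $\sigma$ of the injective approximation, so that the excess length is $O(\sigma)$. The operation is that of the disc flow of Hass and Scott \cite{HS}. The closest earlier statements are the linearizations in \cite{PP} and \cite[Section 4.2]{CKR}, which replace arcs by segments in the cells of a transversal grid.

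For (ii) we combine the strict convergence of slices, as in \cite[Proposition 2.3]{CHKR}, with a known compactness argument for reparametrized curves; compare \cite[Lemma 2.7]{BCS} and \cite[Proposition 3.6]{S}. Both are proved below. Our construction is tied to the functional $E$, and we do not claim to recover the area-strict approximation of \cite{CKR2}.

Section 2 lists the textbook facts on which the proof relies. Section 3 recalls the NCBV condition and carries out the straightening. Theorem~\ref{main} is proved in Section 4.

\section{Preliminaries}

Piecewise affine maps are continuous and have finitely many pieces. The letter $C$ denotes an absolute constant.

\subsection{$BV$ maps on lines}

For a map $u:[a,b]\to\R^2$ and a partition $T=\{a=t_0<\dots<t_n=b\}$ we write
\[
\ell(u,T)=\sum_{m=1}^n|u(t_m)-u(t_{m-1})|,\qquad \ell(u)=\sup_T\ell(u,T).
\]
We call $u:I\to\R^2$ \emph{normalized} if $\ell(u)<\infty$ and $u$ is left continuous on $(-1,1]$ and right continuous at $-1$. Each element of $BV((-1,1),\R^2)$ has a unique normalized representative $u$, and $\ell(u|_{[a,b]})=|Du|((a,b))$ whenever $u$ is continuous at $a$ and $b$. The total variation on an open set is lower semicontinuous under $L^1$ convergence, and so is $E$.

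A \emph{line} is a segment $\{x\}\times I$ or $I\times\{y\}$. We identify it with $I$ through the free coordinate. The set of lines consists of two copies of $I$, and we give it the Lebesgue measure $dL$. If $f\in BV(Q,\R^2)$, then the restriction of $f$ to almost every line $L$ has a normalized representative $f^L$, called the \emph{slice}, and
\begin{equation}\label{slicing}
E(f)=\int\ell(f^L)\,dL .
\end{equation}
For almost every $L$, the values $f^L(\pm1)$ are those of the trace of $f$ at the endpoints of $L$. For these facts see \cite[Chapter 3]{AFP}, in particular Sections 3.2 and 3.11. By Fubini's theorem, for almost every $z\in Q$ the slices on both lines through $z$ are continuous at $z$ and take the value $f(z)$ there.

The next lemma describes the curve obtained by filling the jumps with segments.

\begin{lemma}\label{fill}
Let $u$ be normalized and let $s(t)=t+\ell(u|_{[-1,t]})$. There is exactly one $1$-Lipschitz map $\hat u:[-1,s(1)]\to\R^2$ with $\hat u(s(t))=u(t)$ for almost every $t$. It satisfies $\hat u\circ s=u$ everywhere, and $\ell(\hat u)=\ell(u)$.
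\end{lemma}

\begin{proof}
The function $s$ is strictly increasing. The intervals $[s(t-),s(t+)]$, $t\in I$, are disjoint, cover $[-1,s(1)]$, and have lengths $|u(t+)-u(t-)|$. A map as in the statement takes the values $u(t\pm)$ at $s(t\pm)$, so, being $1$-Lipschitz, it is affine on each of these intervals. This determines $\hat u$. The map so defined satisfies $\hat u\circ s=u$, and it is $1$-Lipschitz because $|u(t)-u(t')|\le|s(t)-s(t')|$. Clearly $\ell(\hat u)\ge\ell(u)$. Conversely, replacing each point of a partition $T$ by the endpoints of the interval $[s(t-),s(t+)]$ containing it does not decrease $\ell(\hat u,T)$. The values at these endpoints are one-sided limits of $u$, so $\ell(\hat u,T)\le\ell(u)$.
\end{proof}

\subsection{Plane topology}

Besides the Jordan curve theorem we use the following classical facts; see \cite[Chapters 2--5]{M}.
\begin{enumerate}
\item[(T1)] A crosscut divides a Jordan domain into two Jordan domains, each bounded by the crosscut and one of the two boundary arcs between its endpoints. Two crosscuts whose four endpoints alternate along the boundary must meet.
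\item[(T2)] A piecewise affine homeomorphism between the boundaries of two polygonal Jordan domains extends to a piecewise affine homeomorphism between their closures.
\end{enumerate}
Fact (T2) is the Schoenflies theorem for polygons. It carries no estimate.

\section{The NCBV property for $BV$ maps}

Given $K\ge3$ and coordinates $-1=x_1<\dots<x_K=1$ and $-1=y_1<\dots<y_K=1$, the union $\Gamma$ of the lines $\{x_i\}\times I$ and $I\times\{y_j\}$ is called a \emph{grid}. Its \emph{vertices} are the points $(x_i,y_j)$, and its \emph{inner lines} are those which are not sides of $Q$. Let $f\in BV(Q,\R^2)$ be the identity on $\partial Q$. If $L$ is a side of $Q$, then $f^L$ stands for the identity on $L$.

\begin{definition}[Good grids and geometrical representatives]\label{def:good}
A grid $\Gamma$ is \emph{good} for $f$ if the slice $f^L$ exists on each of its lines and, at each vertex, the two slices are continuous and have the same value. The \emph{geometrical representative} $\gamma:\Gamma\to\R^2$ of $f$ is then defined on each line $L$ by
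\[
\gamma|_L=\hat u\circ\rho .
\]
Here $u=f^L$, the maps $s$ and $\hat u$ are those of Lemma~\ref{fill}, and $\rho$ agrees with $s$ at the vertices on $L$ and is affine between consecutive ones.
\end{definition}

Thus $\gamma$ is continuous, is the identity on $\partial Q$, agrees with the slices at the vertices, and satisfies $\ell(\gamma|_L)=\ell(f^L)$.

\begin{definition}[No-crossing $BV$ condition]\label{def:NCBV}
The map $f$ satisfies the \emph{NCBV condition} if there is a null set $\cN$ of lines with the following property. For every good grid $\Gamma$ with no inner line in $\cN$ and every $\sigma>0$, there is a continuous injective map $\gamma_\sigma:\Gamma\to Q$ with $\|\gamma_\sigma-\gamma\|_\infty<\sigma$.
\end{definition}

\begin{remark}
This is the condition of \cite[Section 3]{CKR}, with two conventions written out. First, the lines are taken from a set of full measure. In \cite{CKR} this is the role of the sets $G_1,G_2$, which in the proof of (ii) are chosen according to the sequence $f_k$. Part (i) holds whatever $\cN$ is. Second, the sides of $Q$ count as grid lines, as they do in \cite[Section 4.2]{CKR}, where $\gamma_\sigma$ supplies the boundary values for every cell. We do not require $\gamma_\sigma$ to be the identity on them.

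In \cite{CKR} consecutive coordinates are also required to differ by more than $1/K$ and less than $4/K$. This makes no difference: our proof of (i) uses only such grids, and we prove (ii) without any restriction on the spacing.
\end{remark}

We now show that the injective approximation can be chosen with control of length.

\begin{prop}\label{short}
Let $\Gamma$ be a grid, and let $\gamma:\Gamma\to Q$ be a uniform limit of continuous injective maps $\Gamma\to\R^2$. Suppose that $\gamma$ is the identity on $\partial Q$ and has finite length on every line of $\Gamma$. Then for every $\eps\in(0,1)$ there is a piecewise affine homeomorphism $H:Q\to Q$, equal to the identity on $\partial Q$, such that
\begin{equation}\label{Hest}
|H(v)-\gamma(v)|\le\eps\qquad\text{and}\qquad\ell(H|_L)\le\ell(\gamma|_L)+\eps
\end{equation}
for every vertex $v$ and every line $L$ of $\Gamma$.
\end{prop}

\begin{proof}
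By a \emph{net} we mean a family of continuous injective paths $c_L:[-2,2]\to Q$, one for each inner line $L$, with the following properties:
\begin{enumerate}
\item[(a)] $c_L$ joins the endpoints of $L$ and maps $(-2,2)$ into $Q^\circ$;
\item[(b)] $c_L$ and $c_{L'}$ are disjoint if $L\neq L'$ are parallel, and they have exactly one common point $p_v$ if $L$ and $L'$ cross at the vertex $v$.
\end{enumerate}
Let $\gamma_L:[-2,2]\to Q$ be the path $\gamma|_L$, extended by constants outside $I$.

\step{1}{A net close to $\gamma$}
We claim that for every small $\sigma>0$ there is a net with
\begin{equation}\label{close}
\|c_L-\gamma_L\|_\infty\le3\sigma\qquad\text{and}\qquad|p_v-\gamma(v)|\le\sigma .
\end{equation}
Let $\varphi_k\to\gamma$ be continuous and injective. Since $\Gamma\setminus\partial Q$ is connected, its image lies either inside or outside the Jordan curve $\varphi_k(\partial Q)$. We can arrange that it lies inside. Indeed, by the stability of the winding number, each compact subset of $Q^\circ$ is inside $\varphi_k(\partial Q)$ for large $k$. So if the second case occurs infinitely often, then $\gamma(\Gamma)\subset\partial Q$. We then compose the maps concerned with the inversion $z\mapsto z/\max(|z_1|,|z_2|)^2$. It fixes $\partial Q$ pointwise and exchanges $0$ and $\infty$, so it preserves the convergence and exchanges inside and outside. After multiplying by constants tending to $1$, we may also assume $\varphi_k(\Gamma)\subset Q^\circ$.

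Fix $\varphi=\varphi_k$ with $\|\varphi-\gamma\|_\infty<\sigma$, and let $e$ be an endpoint of an inner line. Follow the segment from $e$ to $\varphi(e)$ up to its first point $\varphi(e')$ on $\varphi(\partial Q)$. Then $|e'-e|<2\sigma$, so for small $\sigma$ the segment $[e',e]$ lies in $\partial Q$. Continue along $\varphi([e',e])$ to $\varphi(e)$. The resulting arc lies within distance $3\sigma$ of $e$, and it does not enter the inside of $\varphi(\partial Q)$. For small $\sigma$ these arcs are therefore disjoint from each other and from $\varphi(\Gamma\setminus\partial Q)$. Attaching them to the paths $\varphi|_L$, on the parameter intervals $[-2,-1]$ and $[1,2]$, gives the required net.

\step{2}{Straightening in one disc}
Let $B$ be an open disc of radius less than $1$ which meets $Q$, and put $U=B\cap Q^\circ$. An \emph{excursion} of a path $c$ of a net is its restriction to a component of the open set $c^{-1}(U)\subset(-2,2)$. The two ends of an excursion are distinct points of $\partial U$, and at most one of them is on $\partial Q$. Hence the open chord between them lies in $U$. Let $Sc$ be obtained from $c$ by replacing every excursion with its chord, parametrized affinely. The path $Sc$ is continuous, since it is a uniform limit of paths in which only finitely many excursions have been replaced.

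We claim that \emph{the paths $Sc_L$ form a net; the point $p_v$ does not move if $p_v\notin U$, and it stays in $U$ otherwise.}

Two different excursions cannot have the same pair of ends, because the paths are injective and any two of them share at most one point. So if their open chords meet, they meet in a single point, and the four ends alternate along the boundary of the convex set $U$. By (T1) the excursions themselves then meet in $U$. Nothing has changed outside $U$. It follows that the new paths are injective, that those of parallel lines are disjoint, and that those of crossing lines have at most one common point, located as claimed. They have at least one by (T1), applied in $Q$.

\step{3}{Counting the pieces}
Let $\ell_n(c)$ be the supremum of $\ell(c,T)$ over the partitions $T$ with at most $n$ intervals. For a family $\cB$ of discs, we say that $c$ is \emph{of type $(n,\cB)$} if there is a partition into at most $n$ closed intervals, on each of which $c$ is either affine or takes its values in a single disc of $\cB$. We claim that
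\begin{gather}
\ell_n(Sc)\le\ell_{2n}(c),\label{doubling}\\
c\text{ is of type }(n,\cB)\quad\Longrightarrow\quad Sc\text{ is of type }(2n,\cB\setminus\{B\}).\label{type}
\end{gather}
Given a partition $T$ with at most $n$ intervals, form $T'$ by replacing each point of $T\cap c^{-1}(U)$ with the two endpoints of the component of $c^{-1}(U)$ containing it. Then $T'$ has at most $2n$ intervals, and $Sc=c$ on $T'$. The points of $T\setminus T'$ lie in intervals of $T'$ on which $Sc$ is affine. Hence
\[
\ell(Sc,T)\le\ell(Sc,T\cup T')=\ell(Sc,T')=\ell(c,T'),
\]
which proves \eqref{doubling}.

Now let $T$ be a partition showing that $c$ is of type $(n,\cB)$, and let $J$ be an interval of $T'$. If $J$ is the closure of a component of $c^{-1}(U)$, then $Sc$ is affine on $J$. Otherwise $J$ is contained in an interval of $T$. In that case $c(J)\not\subset B$, since the interior of $J$ would otherwise be a component. So either $c$ is affine on $J$, or $c(J)$ lies in a disc of $\cB\setminus\{B\}$. Every component meeting $J$ is contained in $J$, so both properties pass to $Sc$, the second by convexity. This proves \eqref{type}.

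\step{4}{Straightening in all discs}
Put $\eta=\eps/9$, and let $\cB$ consist of the open discs of radius $\eta$ which have their centres in $\eta\mathbb Z^2$ and meet $Q$. Let $M$ be their number. They cover $Q$, and the parities of the coordinates of the centres split them into four classes of pairwise disjoint discs.

By uniform continuity there is a partition of $[-2,2]$, say into $n$ intervals, such that every $\gamma_L$ maps each interval into a disc of $\cB$. The discs are open, so for small $\sigma$ the same holds for the paths $c_L$ of Step 1. These paths are thus of type $(n,\cB)$, where \emph{$n$ and $M$ do not depend on $\sigma$}.

Straighten the net once in each disc of $\cB$, one class after another, and call the result $(c_L^*)$. By \eqref{type}, the path $c_L^*$ is of type $(2^Mn,\emptyset)$, that is, it is piecewise affine with at most $2^Mn$ pieces. By \eqref{doubling} and \eqref{close},
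\[
\ell(c_L^*)=\ell_{2^Mn}(c_L^*)\le\ell_{4^Mn}(c_L)\le\ell(\gamma|_L)+6\cdot4^Mn\sigma .
\]
By Step 2, each crossing point moves at most once per class, and then by less than $2\eta$. Its final position therefore satisfies $|p_v^*-\gamma(v)|\le8\eta+\sigma$. We fix $\sigma$ so small that both errors are at most $\eps$.

\step{5}{Filling the cells}
By (T1), the vertical paths of the net $(c_L^*)$ divide $Q$ into $K-1$ strips, ordered from left to right. A horizontal path meets each vertical path exactly once. It therefore meets them in this order, and its part between two consecutive ones is a crosscut of the strip between them. The same holds with the two directions exchanged. So there is a piecewise affine injection $\psi:\Gamma\to Q$ which is the identity on $\partial Q$, maps each inner line $L$ onto the arc $c_L^*$, and sends each inner vertex $v$ to $p_v^*$.

By (T1) again, the horizontal crosscuts divide the strips into polygonal Jordan domains whose boundaries are exactly the curves $\psi(\partial R)$, where $R$ runs over the cells of $\Gamma$. Extend $\psi$ to each cell by (T2). The resulting homeomorphism $H$ satisfies \eqref{Hest} by Step 4.
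\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Strict convergence implies NCBV}

\begin{proof}[Proof of Theorem~\ref{main}\,(ii)]
Passing to a subsequence, we may assume that $\sum_k\|f_k-f\|_{L^1}<\infty$. Then on almost every line $L$ we have $f_k|_L\to f^L$ in $L^1$ and almost everywhere, and hence $\ell(f^L)\le\liminf_k\ell(f_k|_L)$. By \eqref{slicing}, \eqref{strict} and dominated convergence,
\[
\int\big|\ell(f_k|_L)-\ell(f^L)\big|\,dL=E(f_k)-E(f)+2\int\big(\ell(f^L)-\ell(f_k|_L)\big)^+dL\longrightarrow0 .
\]
For a further subsequence, $\ell(f_k|_L)\to\ell(f^L)$ for almost every $L$. Let $\cN$ be a null set of lines outside which all these lengths are finite and all these convergences hold.

Fix a line $L\notin\cN$, or a side of $Q$. Put $u_k=f_k|_L$ and $u=f^L$, and let $s_k,\hat u_k,s,\hat u$ be given by Lemma~\ref{fill}. Let $t$ be a continuity point of $u$. The variation is lower semicontinuous on both $(-1,t)$ and $(t,1)$, and the sum of the two variations converges. Therefore
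\begin{equation}\label{sk}
s_k(t)\to s(t)\quad\text{at every continuity point $t$ of $u$, including }t=\pm1 .
\end{equation}
Extend $\hat u_k$ and $\hat u$ to $\R$ by constants. The maps $\hat u_k$ are $1$-Lipschitz and take values in $Q$. If $w$ is the uniform limit of a subsequence, then along that subsequence
\[
w(s(t))=\lim_k\hat u_k(s_k(t))=\lim_k u_k(t)=u(t)\qquad\text{for almost every }t .
\]
So $w=\hat u$ by Lemma~\ref{fill}, and the Arzel\`a--Ascoli theorem shows that $\hat u_k\to\hat u$ uniformly. In particular $u(\pm1)=\lim_k u_k(\pm1)$, which means that $f$ is the identity on $\partial Q$.

Now let $\Gamma$ be a good grid for $f$ with no inner line in $\cN$. It is also good for every $f_k$. Let $\gamma$ and $\gamma_k$ be the geometrical representatives of $f$ and $f_k$, so that $\gamma=\hat u\circ\rho$ and $\gamma_k=\hat u_k\circ\rho_k$ on each line. The vertices are continuity points of $u$, so \eqref{sk} gives $\rho_k\to\rho$ uniformly. Hence $\gamma_k\to\gamma$ uniformly on $\Gamma$. Finally, $\gamma_k=f_k\circ\theta_k$, where $\theta_k$ is given on each line by $s_k^{-1}\circ\rho_k$. This is a homeomorphism of $\Gamma$ fixing the vertices, so $\gamma_k:\Gamma\to Q$ is injective.
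\end{proof}

\subsection{Approximation of NCBV maps}

\begin{proof}[Proof of Theorem~\ref{main}\,(i)]
Fix $K\ge3$ and put $h=2/K$. For $1\le i,j\le K$ let $I_i=[-1+(i-1)h,-1+ih]$ and $R_{ij}=I_i\times I_j$.

\step{1}{Choice of a grid}
We use the standard device of averaging over translations. For $(a,b)\in(0,1)^2$ consider the grid $\Gamma$ with $x_1=y_1=-1$, $x_K=y_K=1$ and
\[
x_i=-1+(i-1+a)h,\qquad y_j=-1+(j-1+b)h\qquad(1<i,j<K).
\]
Then $x_i,y_i\in I_i$ for all $i$, and all spacings lie in $[2/K,4/K)$. For almost every $(a,b)$, the grid is good, has no inner line in $\cN$, and its geometrical representative $\gamma$ equals $f$ at the inner vertices. Put
\[
X=h\sum_{L\text{ inner}}\ell(f^L),\qquad Y=\sum_{1<i,j<K}\int_{R_{ij}}|f(z)-f(x_i,y_j)|\,dz .
\]
By \eqref{slicing}, the mean of $X$ over $(a,b)$ is at most $E(f)$. The mean of $Y$ is
\[
h^{-2}\sum_{1<i,j<K}\int_{R_{ij}}\int_{R_{ij}}|f(z)-f(z')|\,dz\,dz'\le hE(f).
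\]
To see the inequality, join $z=(x,y)$ to $z'=(x',y')$ through $(x',y)$. For almost every pair this bounds $|f(z)-f(z')|$ by $\ell(f^{I\times\{y\}}|_{I_i})+\ell(f^{\{x'\}\times I}|_{I_j})$, and it remains to integrate and use \eqref{slicing}. We can therefore choose such a grid with $X+Y/\sqrt h\le(1+\sqrt h)E(f)$. In particular,
\begin{equation}\label{XY}
X\le(1+\sqrt h)E(f)\qquad\text{and}\qquad Y\le2\sqrt h\,E(f).
\end{equation}

By the NCBV condition, Proposition~\ref{short} applies to $\gamma$. Let $H$ be the homeomorphism that it gives for $\eps=h$, and let $w$ be the step function equal to $H(x_i,y_j)$ on $R_{ij}$. The grid has four sides of length $2$ and fewer than $2K$ inner lines, so \eqref{Hest} yields
\begin{equation}\label{discrete}
h\sum_{L\subset\Gamma}\ell(H|_L)\le X+12h,\qquad
\|w-f\|_{L^1}\le Y+4h+\int_{Q\setminus(1-h)Q}(|f|+2).
\end{equation}

\step{2}{The staircase change of variables}
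Choose increasing piecewise affine homeomorphisms $\alpha_n,\beta_n$ of $I$ which map each $I_i$ onto itself and satisfy $\alpha_n\to x_i$ and $\beta_n\to y_i$ pointwise in the interior of $I_i$. Put
\[
A_n(x,y)=(\alpha_n(x),\beta_n(y)),\qquad F_n=H\circ A_n .
\]
The maps $F_n$ are piecewise affine homeomorphisms of $Q$, and $F_n\to w$ almost everywhere and in $L^1$. Since length does not depend on the parametrization,
\[
E(F_n)=\int_I\ell\big(H(\cdot,\beta_n(y))\big)\,dy+\int_I\ell\big(H(\alpha_n(x),\cdot)\big)\,dx .
\]

The function $t\mapsto\ell(H(\cdot,t))=\int_I|\partial_1H(x,t)|\,dx$ is continuous on $I$. Indeed, fix $t$ and a triangulation on which $H$ is piecewise affine. For all but finitely many $x$, the point $(x,t)$ is interior to a triangle or to a horizontal edge. In both cases $\partial_1H$ is constant near $(x,t)$, because it takes the same value on two triangles sharing a horizontal edge. Continuity follows by dominated convergence. The same is true for vertical lines, and so
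\[
E(F_n)\longrightarrow h\sum_{L\subset\Gamma}\ell(H|_L).
\]
By \eqref{discrete} we can fix $n$ such that $F=F_n$ satisfies
\begin{equation}\label{F}
E(F)\le X+13h\qquad\text{and}\qquad\|F-w\|_{L^1}\le h .
\end{equation}

\step{3}{Restoring the boundary values}
On $\partial Q$ the map $F$ equals $A=A_n$, which maps each side increasingly onto itself and satisfies $|A(z)-z|\le2h$. Let $\omega_1,\dots,\omega_N,\omega_{N+1}=\omega_1$ be points of $\partial Q$ in cyclic order, including the corners, between which $A$ is affine. For $\lambda\in(0,1)$ set $g_\lambda(z)=\lambda F(z/\lambda)$ on $\lambda Q$. The frame $Q\setminus\lambda Q^\circ$ is tiled by each of the two families of trapezoids with vertices
\[
\big(\lambda\omega_m,\ \lambda\omega_{m+1},\ \omega_{m+1},\ \omega_m\big)\qquad\text{and}\qquad
\big(\lambda A(\omega_m),\ \lambda A(\omega_{m+1}),\ \omega_{m+1},\ \omega_m\big).
\]
Cut every trapezoid along the diagonal from its first vertex, and let $g_\lambda$ map the triangles of the first family affinely onto the corresponding triangles of the second. Then $g_\lambda$ is a piecewise affine homeomorphism of $Q$, equal to the identity on $\partial Q$.

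Each triangle of the first family has an edge parallel to the adjacent side of $Q$, along which the derivative of $g_\lambda$ is at most $\Lip A$. It also has a radial edge $[\lambda\omega,\omega]$, along which the derivative has norm
\[
\frac{|\omega-\lambda A(\omega)|}{(1-\lambda)|\omega|}\le1+\frac{2h}{1-\lambda}.
\]
The angle between these edges lies in $[\pi/4,3\pi/4]$, and $\Lip A\ge1$. Hence $|Dg_\lambda|\le C(\Lip A+h/(1-\lambda))$ on the frame, whose area is at most $8(1-\lambda)$. It follows that
\[
E(g_\lambda)\le\lambda^2E(F)+C(1-\lambda)\Lip A+Ch .
\]
Moreover, $g_\lambda\to F$ in $L^1$ as $\lambda\to1$. We let $f_K=g_\lambda$, with $\lambda$ so close to $1$ that $(1-\lambda)\Lip A\le h$ and $\|f_K-F\|_{L^1}\le h$.

\step{4}{Conclusion}
Combining these bounds with \eqref{XY}, \eqref{discrete} and \eqref{F}, we obtain
\begin{align*}
E(f_K)&\le(1+\sqrt h)E(f)+Ch,\\
\|f_K-f\|_{L^1}&\le2\sqrt h\,E(f)+6h+\int_{Q\setminus(1-h)Q}(|f|+2).
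\end{align*}
As $K\to\infty$ we get $f_K\to f$ in $L^1$ and $\limsup_K E(f_K)\le E(f)$. The lower semicontinuity of $E$ now gives \eqref{strict}.
\end{proof}

\end{document}
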